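# The law of large permanents under the optimal integrability condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bochi, Iommi and Ponce, and then Balogh and Nguyen, proved a law of large numbers for permanents of stationary random matrices whose entries are bounded away from zero and infinity. We remove the upper bound entirely and replace the lower bound by $\mathbb E\log^- f<\infty$. This condition is exact: every distribution that violates it, other than the point mass at zero, occurs in a counterexample. The law holds for permanents of arrays of every dimension. We also treat arrays with zeros, and we prove a central limit theorem for the logarithm of the permanent under strong mixing.

## 1. Introduction

Fix $d\ge2$ and write $[n]=\{0,\dots,n-1\}$. An *array of order $n$* is a family $A=(a_e)_{e\in[n]^d}$ of nonnegative numbers. Its *slices* are the sets $\{e:e_k=i\}$. A *diagonal* is a set of $n$ cells meeting every slice exactly once. A *subarray of order $t$* is the restriction of $A$ to $I_1\times\dots\times I_d$, where all $|I_k|=t$. Put
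$$
\operatorname{per}A=\sum_{D\text{ diagonal}}\ \prod_{e\in D}a_e,\qquad Z(A)=\frac{\operatorname{per}A}{n!^{\,d-1}},\qquad \operatorname{pm}(A)=Z(A)^{1/n}.
$$
Thus $Z(A)$ is the mean weight of a diagonal. For $d=2$, $\operatorname{per}$ is the usual permanent.

Let $T_1,\dots,T_d$ be commuting measure-preserving maps of a probability space $(\Omega,\mathcal A,\mathbb P)$ that generate an ergodic $\mathbb N^d$-action $T^e=T_1^{e_1}\cdots T_d^{e_d}$. For measurable $f:\Omega\to[0,\infty)$ set
$$\Box_nf=(f\circ T^e)_{e\in[n]^d}.$$
Let $\mathcal F_k$ be the $\sigma$-algebra of sets invariant, modulo null sets, under all $T_l$ with $l\ne k$. Let $\mathcal U$ consist of the sums $U=u_1+\dots+u_d$ with $u_k\in L^1(\mathcal F_k)$ and $\mathbb Eu_k=0$. The *scaling mean* is
$$\operatorname{sm}(f)=\inf_{U\in\mathcal U}\mathbb E[fe^U]\in[0,\infty].$$
For $d=2$ this is the definition used in [BIP, BN]. We say that *the law holds* for $f$ if
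$$\operatorname{pm}(\Box_nf)\longrightarrow\operatorname{sm}(f)\quad\text{almost surely}.$$

The *product case* is the array $\big(F(X^1_{e_1},\dots,X^d_{e_d})\big)$, where $X^1,\dots,X^d$ are independent stationary ergodic processes. Here $\mathcal F_k=\sigma(X^k)$. By the conditional Jensen inequality, it suffices to take $u_k$ depending only on $X^k_0$. So the scaling mean depends only on $F$ and the one-dimensional marginals, and we denote it by $\operatorname{sm}(F)$.

### Previous results

Bochi, Iommi and Ponce [BIP] proved the law in the product case for $d=2$ and $\log f\in L^\infty$. Balogh and Nguyen [BN] extended it to all ergodic $\mathbb N^2$-actions under the same hypothesis. To my knowledge, this is the most general law previously available.

More is known in special models.

- Antunović [A] studied matrices with i.i.d. positive entries, including heavy-tailed ones.
- Mukherjee [M] found the exponential growth rate for positive continuous kernels on a deterministic grid. Duan, Lyu and Powell [DLP] recently obtained sharp asymptotics in that bounded setting.
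- Harchaoui, Liu and Pal [HLP] studied fluctuations for $d=2$ and i.i.d. samples.
- Barvinok and Samorodnitsky [BS] estimated permanents of finite arrays of any dimension whose entries have bounded ratios. We use their estimate.

### New results

Write $\log^-x=\max(-\log x,0)$, with $\log^-0=\infty$.

**Theorem A.**

1. *If $\mathbb E\log^-f<\infty$, then the law holds, with limit $\operatorname{sm}(f)\in(0,\infty]$. If this limit is finite, then also $\log\operatorname{pm}(\Box_nf)\to\log\operatorname{sm}(f)$ in $L^1$.*
2. *Let $\rho\ne\delta_0$ be a probability measure on $[0,\infty)$ with $\int\log^-x\,d\rho(x)=\infty$. Then there is an example in the product case in which $f$ has distribution $\rho$ and $\operatorname{sm}(f)>0$, but $\operatorname{pm}(\Box_nf)\to0$ almost surely.*

So a distribution $\rho\neq\delta_0$ guarantees the law if and only if $\int\log^-x\,d\rho<\infty$. The upper tail plays no role. The same criterion governs convergence in probability.

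Zeros can be allowed if we know where they lie. Take finite partitions $\mathcal P_k\subset\mathcal F_k$ into sets of positive measure, and let $\mathcal P$ be their disjoint union. A *box* is a tuple $\tau\in\prod_k\mathcal P_k$, identified with the set $\tau_1\cap\dots\cap\tau_d$. Let $\chi_\tau\in\mathbb Z^{\mathcal P}$ be the indicator vector of its $d$ parts, and put $p=(\mathbb P(Q))_{Q\in\mathcal P}$. Let $\Lambda\subset\mathbb Z^{\mathcal P}$ be the lattice of vectors having the same sum over each $\mathcal P_k$.

Call $f$ *admissible* if, for some such partitions and some set $\mathcal H$ of boxes:

- **(A1)** $\log^-f$ is integrable on $S=\bigcup_{\tau\in\mathcal H}\tau$;
- **(A2)** $p=\sum_{\tau\in\mathcal H}w_\tau\chi_\tau$ with all $w_\tau>0$;
- **(A3)** the vectors $\chi_\tau$, $\tau\in\mathcal H$, generate $\Lambda$.

Nothing is assumed outside $S$. The trivial partitions show that $f$ is admissible whenever $\log^-f\in L^1$. For $d=2$, condition (A3) says that the bipartite graph $\mathcal H$ on $\mathcal P$ is connected.

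**Theorem B.**

1. *For every measurable $f\geq0$, almost surely, every sequence of subarrays $A_n$ of $\Box_nf$ of order $n-o(n)$ satisfies $\limsup\operatorname{pm}(A_n)\le\operatorname{sm}(f)$.*
2. *If $\operatorname{sm}(f)<\infty$, then almost surely some such sequence satisfies $\operatorname{pm}(A_n)\to\operatorname{sm}(f)$.*
3. *If $f$ is admissible, then the law holds for $f$.*

For continuous kernels this gives an exact criterion. Let $\mu,\nu$ be fully supported probability measures on compact metric spaces $\mathcal X,\mathcal Y$. Call $F\ge0$ *fully indecomposable* if $\mu(K)+\nu(L)<1$ whenever $K,L$ are nonempty closed sets with $F=0$ on $K\times L$.

**Corollary C.** *Let $F:\mathcal X\times\mathcal Y\to[0,\infty)$ be continuous, with no section $F(x,\cdot)$ or $F(\cdot,y)$ identically zero. The following are equivalent:*

1. *The law holds for all pairs of independent stationary ergodic processes with marginals $\mu,\nu$.*
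2. *The law holds for i.i.d. samples.*
3. *Either $\operatorname{sm}(F)=0$ or $F$ is fully indecomposable.*

Balogh and Nguyen also asked for a central limit theorem. We give one in the product case. For $d=2$ and i.i.d. samples, it can also be deduced from [HLP].

**Theorem D.** *In the product case, suppose that $\log F$ is bounded and measurable, and that each $X^k$ has summable strong mixing coefficients. Let $\sum_k u_k(x_k)$ attain the infimum defining $\operatorname{sm}(F)$. Then*
$$
\frac{\log Z(\Box_nf)-n\log\operatorname{sm}(F)}{\sqrt n}\Rightarrow N(0,\sigma^2),\qquad
\sigma^2=\sum_{k=1}^d\sum_{j\in\mathbb Z}\mathbb E\big[u_k(X^k_0)u_k(X^k_{|j|})\big]\ge0.
$$

The main difficulty is the lower bound. The comparison inequality used in [BIP, BN] has a constant that blows up with the ratio of the largest entry to the smallest, so it does not allow a truncation to be removed. Instead we reserve a small corner of the array, as in reservoir arguments for perfect matchings. Away from the corner we find an almost spanning subarray with large permanent. We then use the corner to cover the unused indices, at a cost controlled by $\log^-f$.

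## 2. Ergodic preliminaries

A bar denotes the mean of the entries of an array. We use three facts.

**(E1)** For commuting measure-preserving maps and $h\in L^1$, the averages of $h\circ T^e$ over $[n_1]\times\dots\times[n_d]$ converge almost surely and in $L^1$ when the $n_k$ tend to infinity with bounded ratios. The limit is the conditional expectation of $h$ given the invariant sets. This is the Wiener–Tempelman theorem [Kr, Chapter 6].

In our ergodic setting, inclusion–exclusion shows that the average over $([n]\setminus[m])^d$ tends to $\mathbb Eh$ when $m=\lfloor(1-\varepsilon)n\rfloor$ and $\varepsilon\in(0,1)$ is fixed.

**(E2)** For $h\in L^1$ and $\theta>0$ there is $\delta>0$ such that, almost surely, for all large $n$,
$$\sum_{e\in J}|h\circ T^e|\le\theta n^d\qquad\text{for all }J\subset[n]^d\text{ with }|J|\le\delta n^d.$$
Indeed, use $|h|\le M+(|h|-M)_+$ and apply (E1) to the second term. In particular, almost surely the means of $h\circ T^e$ over any sequence of subarrays of order $n-o(n)$ tend to $\mathbb Eh$.

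**(E3)** If $u\in L^1(\mathcal F_k)$, then $u\circ T^e=u\circ T_k^{e_k}$ almost surely, so $\frac1n\sum_{i<n}u\circ T_k^i\to\mathbb Eu$ by (E1). For bounded $\mathcal F_k$-measurable functions $h_k$, the mean of $\Box_n(h_1\cdots h_d)$ is the product of these averages. Hence $\mathcal F_1,\dots,\mathcal F_d$ are independent.

Every diagonal meets each slice once. Therefore, for $U\in\mathcal U$ and any subarray with index set $I$,
$$
\operatorname{pm}\big(\Box_n(fe^U)|_I\big)=\operatorname{pm}\big(\Box_nf|_I\big)\exp\big(\overline{\Box_nU|_I}\big).\tag{1}
$$

## 3. The scaling mean

In this section, $\mathcal F_1,\dots,\mathcal F_d$ may be any independent $\sigma$-algebras. The existence of minimizers for integrable costs is familiar in entropic optimal transport [N]. We also need continuity under truncation, in the presence of zeros.

**Lemma 1.** *If $f$ is admissible, then $\operatorname{sm}(f\wedge M)\uparrow\operatorname{sm}(f)$ as $M\to\infty$, and $\operatorname{sm}(f)>0$. If $\operatorname{sm}(f)<\infty$, the infimum defining it is attained.*

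*Proof.* Put $s=\lim_M\operatorname{sm}(f\wedge M)\le\operatorname{sm}(f)$. We may assume $s<\infty$. For integers $M\geq1$ choose $U_M=\sum_ku_{M,k}\in\mathcal U$ with $\mathbb E[(f\wedge M)e^{U_M}]\le s+1/M$. On $S$,
$$U_M^+\le\log^-f+\log^+\big((f\wedge M)e^{U_M}\big).$$
The last term is bounded in $L^2$, so the family $\mathbf 1_SU_M^+$ is uniformly integrable.

We claim that the functions $u_{M,k}^+$ are uniformly integrable too. For $Q\in\mathcal P_k$, let $m_Q$ be the average of $u_{M,k}$ on $Q$. All bounds in this paragraph are uniform in $M$. By independence, the average of $U_M$ on a box $\tau$ is $\langle m,\chi_\tau\rangle$. For $\tau\in\mathcal H$ these numbers are bounded above, and (A2) gives
$$\sum_{\tau\in\mathcal H}w_\tau\langle m,\chi_\tau\rangle=\langle m,p\rangle=0.$$
So they are bounded. By (A3), the differences $m_Q-m_{Q'}$ with $Q,Q'\in\mathcal P_k$ are bounded. Since $\mathbb Eu_{M,k}=0$, the vector $m$ is bounded. By (A2), each $Q\in\mathcal P_k$ equals $\tau_k$ for some $\tau\in\mathcal H$, and on $Q$ we have
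$$u_{M,k}=\frac{\mathbb E[\mathbf 1_\tau U_M\mid\mathcal F_k]}{\prod_{l\ne k}\mathbb P(\tau_l)}-\sum_{l\ne k}m_{\tau_l}.$$
Thus $u_{M,k}^+\le C\,\mathbb E[\mathbf 1_SU_M^+\mid\mathcal F_k]+C$, which proves the claim.

Having mean zero, the $u_{M,k}$ are therefore bounded in $L^1$. Komlós's theorem [Ko] states that an $L^1$-bounded sequence has a subsequence all of whose subsequences converge almost surely, in the Cesàro sense, to one integrable limit. Pass to a subsequence along which, for every $k$, the Cesàro means of $u_{M,k}$ converge to some $v_k\in L^1(\mathcal F_k)$. The positive parts of these means are uniformly integrable, so Fatou's lemma gives $\mathbb Ev_k\ge0$.

Put $V=\sum_kv_k$. Convexity of the exponential and Fatou's lemma give $\mathbb E[(f\wedge K)e^V]\le s$ for each fixed $K$. Hence $\mathbb E[fe^V]\le s$. The function $U=V-\mathbb EV$ belongs to $\mathcal U$ and satisfies $0<\mathbb E[fe^U]\le s$. This proves all the assertions. ∎

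The next lemma parallels [BIP, Theorem 3.6] and [BS, Lemmas 4.1 and 4.2].

**Lemma 2.** *Suppose $\lambda^{-1}\le f\le\lambda$. Let $U=\sum u_k$ be a minimizer and put $g=fe^U/\operatorname{sm}(f)$. Then $|u_k|\le2\log\lambda$ and $\mathbb E[g\mid\mathcal F_k]=1$ for every $k$. Moreover, with $C=C(d,\lambda)$,*
$$0\le\log\mathbb Ef-\log\operatorname{sm}(f)\le C\sum_k\operatorname{Var}\big(\mathbb E[f\mid\mathcal F_k]\big).$$

*Proof.* Varying $u_k$ by bounded $\mathcal F_k$-measurable functions of mean zero shows that $\mathbb E[g\mid\mathcal F_k]$ is constant, hence equal to $1$. Thus
$$\operatorname{sm}(f)=e^{u_k}\,\mathbb E[fe^{U-u_k}\mid\mathcal F_k].$$
By independence, the conditional expectation is within a factor $\lambda$ of the constant $\mathbb Ee^{U-u_k}$. So $u_k$ has oscillation at most $2\log\lambda$. As it has mean zero, $|u_k|\le2\log\lambda$.

Choose $c>0$ such that $e^x\ge1+x+cx^2$ for $|x|\le2d\log\lambda$. The $u_k$ are orthogonal, so
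$$
\begin{aligned}
\operatorname{sm}(f)&\ge\mathbb Ef+\sum_k\mathbb E\Big[\big(\mathbb E[f\mid\mathcal F_k]-\mathbb Ef\big)u_k+\frac c\lambda u_k^2\Big]\\
&\ge\mathbb Ef-\frac\lambda{4c}\sum_k\operatorname{Var}\big(\mathbb E[f\mid\mathcal F_k]\big).
\end{aligned}
$$
Finally, $\lambda^{-1}\le\operatorname{sm}(f)\le\mathbb Ef$, by Jensen's inequality and the choice $U=0$. The logarithmic bound follows. ∎

## 4. Finite arrays

We use the following result, restated in our normalization by means of Stirling's formula.

**Theorem (Barvinok–Samorodnitsky [BS, Theorem 1.3]).** *Let $G$ be a positive array of order $n$ in which every slice has mean $1$ and any two entries have ratio at most $\kappa$. Then $|\log Z(G)|\le C(d,\kappa)\log n$.*

Let $r_{k,i}$ be the mean of $A$ over the slice $e_k=i$, and put
$$V(A)=\sum_{k=1}^d\frac1n\sum_{i<n}(r_{k,i}-\bar A)^2\le\sum_{k=1}^d\frac1n\sum_{i<n}(r_{k,i}-1)^2.$$

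**Lemma 3.** *If the entries of $A$ lie in $[\lambda^{-1},\lambda]$, then, with $C=C(d,\lambda)$,*
$$-C\log n-CnV(A)\le\log Z(A)-n\log\bar A\le C\log n.$$

*Proof.* Apply Lemma 2 on $[n]^d$, with the uniform measure and the coordinate $\sigma$-algebras. The resulting array $G$ satisfies the hypotheses of the preceding theorem, and $Z(A)=\operatorname{sm}(A)^nZ(G)$. ∎

For an arbitrary array $A$, let $Z_t(A)$ be the average of $Z$ over its subarrays of order $t$. The empty array has $Z=1$. Equivalently, $Z_t(A)$ is the mean weight of a partial diagonal with $t$ cells.

A given partial diagonal with $t$ cells lies in a uniformly random diagonal with probability
$$\big(n(n-1)\cdots(n-t+1)\big)^{1-d}\le(e/n)^{(d-1)t}.$$
The total weight of these partial diagonals is at most $(n^d\bar A)^t/t!$. Hence $\binom ntZ_t(A)\le(e^{d-1}n\bar A)^t/t!$, and so
$$
\sum_{t=0}^n\binom ntZ_t(A)x^t\le\exp(e^{d-1}n\bar Ax)\qquad(x\ge0).\tag{2}
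$$

**Lemma 4.** *For $\eta,M>0$ there is $C=C(d,\eta,M)$ such that every array $A$ of order $n$ satisfies*
$$\operatorname{pm}(A)\le n^{C/n}(\bar A+\eta)\exp\Big(\frac{e^{2d-1}}\eta\,\overline{(A-M)_+}\Big).$$

*Proof.* Put $B=(A\wedge M)+\eta$ and $R=(A-M)_+$, entrywise, so that $A\le B+R$. If $B'$ is a subarray of $B$ of order $n-t\geq1$, Lemma 3 gives
$$Z(B')\le n^C\Big(\bar B\Big(\frac n{n-t}\Big)^d\Big)^{n-t}\le n^C\bar B^{\,n-t}e^{dt}.$$
The final bound also holds for $t=n$.

Expand the weight of a uniformly random diagonal of $B+R$ according to the set of cells taken from $R$. Conditionally on containing that set, the rest of the diagonal is uniform in the complementary subarray. Therefore
$$Z(A)\le n^C\bar B^{\,n}\sum_t\binom ntZ_t(R)\,(e^d/\bar B)^t.$$
Now use (2) and $\eta\le\bar B\le\bar A+\eta$. ∎

## 5. The upper bound and the bounded case

**Proof of Theorem B(1).** We may assume $\operatorname{sm}(f)<\infty$. Take $U\in\mathcal U$ with $h=fe^U\in L^1$. By (1), (E2) and Lemma 4, almost surely every sequence $A_n$ as in the statement satisfies
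$$\limsup_n\operatorname{pm}(A_n)\le(\mathbb Eh+\eta)\exp\big(e^{2d-1}\eta^{-1}\mathbb E(h-M)_+\big).$$
Let $M\to\infty$ and then $\eta\to0$ along sequences. Finally let $U$ run through a minimizing sequence. ∎

**Lemma 5.** *The law holds if $\log f\in L^\infty$.*

*Proof.* Take $U$ and $g$ from Lemma 2. By (1) and (E1), it suffices to show that $\operatorname{pm}(\Box_ng)\to1$. Since $\overline{\Box_ng}\to1$, Lemma 3 reduces this to showing that $V(\Box_ng)\to0$ almost surely. We use the argument of Maker's ergodic theorem.

Fix $k$, and let $h_n$ be the mean of $\Box_ng$ over the slice $e_k=0$. Applying (E1) to the maps $T_l$ with $l\ne k$ gives $h_n\to\mathbb E[g\mid\mathcal F_k]=1$ almost surely. The uniformly bounded functions $\phi_N=\sup_{n\ge N}(h_n-1)^2$ thus decrease to zero.

The slice means are $r_{k,i}=h_n\circ T_k^i$. So, for every $N$,
$$\limsup_n\frac1n\sum_{i<n}(r_{k,i}-1)^2\le\lim_n\frac1n\sum_{i<n}\phi_N\circ T_k^i.$$
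By Birkhoff's theorem, the limit on the right exists and has expectation $\mathbb E\phi_N$. This tends to zero with $N$, so the left side vanishes almost surely. ∎

## 6. The lower bound

Write $H(x)=-x\log x-(1-x)\log(1-x)$. We first find an almost spanning subarray with large permanent. Raising small entries to a positive constant in order to find large matchings is a device also used in [BS, §2].

**Lemma 6.** *Let $f\in L^1$ and $s=\operatorname{sm}(f)>0$. Suppose that the law holds for $f+\eta$ for every $\eta>0$, and let $0<\delta<1/2$. Then almost surely, for all large $n$, the array $\Box_nf$ has a subarray $A'$ of order at least $(1-\delta)n$ with*
$$\log Z(A')\ge n\big(\log s-2H(\delta)\big).$$

*Proof.* Choose $\eta\in(0,1)$ with $\eta^\delta\exp(e^{d-1}\mathbb Ef)<s$, and write $A=\Box_nf$. Since $\operatorname{sm}(f+\eta)\ge s$,
$$s^ne^{-o(n)}\le Z(A+\eta)=\sum_t\eta^{n-t}\binom ntZ_t(A).$$
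By (2), the terms with $t<(1-\delta)n$ total at most $\eta^{\delta n}\exp(e^{d-1}n\bar A)$. This is exponentially smaller than $s^n$. The remaining terms total at most $e^{nH(\delta)}\max Z(A')$, where the maximum is over subarrays of order at least $(1-\delta)n$. ∎

The next lemma completes such a subarray. Fix the data in the definition of admissibility, and put $c=\mathbf 1_S\log^-f\in L^1$, with $c=0$ off $S$.

Given $\omega$, the *type* of an index $i$ in direction $k$ is the part of $\mathcal P_k$ containing $T_k^i\omega$. The type of a cell $e$ is the tuple of the types of its coordinates. After discarding a null set, this is the box containing $T^e\omega$.

**Lemma 7.** *There are constants $\kappa,r_0,C_0>0$, depending only on the partitions and $\mathcal H$, with the following property. Let $A''$ be a subarray of $\Box_nf$ on $W=W_1\times\dots\times W_d$, of order $r\ge r_0$. For $Q\in\mathcal P_k$, let $v_Q$ be the number of indices of type $Q$ in $W_k$. If $\|v/r-p\|_\infty\le\kappa$, then*
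$$\log Z(A'')\ge-C_0\,r\Big(1+r^{-d}\sum_{e\in W}c\circ T^e\Big).$$

*Proof.* By (A3), the map $z\mapsto\sum z_\tau\chi_\tau$ from $\mathbb Z^{\mathcal H}$ to $\Lambda$ is onto. As $\Lambda$ is free, this map has a $\mathbb Z$-linear right inverse $L$. Since $v\in\Lambda$, we can define
$$z=(\lfloor rw_\tau\rfloor)_\tau+L\Big(v-\sum_\tau\lfloor rw_\tau\rfloor\chi_\tau\Big).$$
Then $\sum z_\tau\chi_\tau=v$, and in particular $\sum z_\tau=r$. By (A2), $z=rw+O(\kappa r+1)$. So $z\ge0$ if $\kappa$ is small and $r_0$ is large. We also require $\kappa\le\frac12\min_Qp_Q$.

Let $\mathcal D$ be the set of diagonals of $A''$ having exactly $z_\tau$ cells of type $\tau$ for each $\tau\in\mathcal H$. Counting ordered diagonals with a fixed sequence of types gives
$$|\mathcal D|=\frac{\prod_{Q\in\mathcal P}v_Q!}{\prod_\tau z_\tau!}\ge r!^{\,d-1}\prod_k|\mathcal P_k|^{-r}.$$
Here we used $\prod z_\tau!\le r!$ and $\prod_{Q\in\mathcal P_k}v_Q!\ge r!\,|\mathcal P_k|^{-r}$.

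The set $\mathcal D$ is invariant under type-preserving permutations of each $W_k$. Hence a given cell of type $\tau\in\mathcal H$ belongs to a uniformly random member of $\mathcal D$ with probability
$$\frac{z_\tau}{\prod_kv_{\tau_k}}\le\Big(\frac2{\min_Qp_Q}\Big)^dr^{1-d}.$$
Cells of other types are never used, and $\log f\ge-c$ on $S$. Restrict the permanent to $\mathcal D$ and apply the arithmetic–geometric mean inequality to the weights of its members. This gives the claim. ∎

**Proof of Theorem B(3).** By part (1), only the lower bound is needed. The functions $f\wedge M$ are admissible for $M\geq1$. By Lemma 1 and monotonicity of the permanent, we may therefore assume that $f$ is bounded. Then $s=\operatorname{sm}(f)\in(0,\infty)$, and Lemma 5 shows that Lemma 6 applies.

Fix $0<\varepsilon<1/4$ and put $m=\lfloor(1-\varepsilon)n\rfloor$. Choose $0<\delta<\varepsilon$ so small that $\delta/\varepsilon<\kappa$ and, by (E2), almost surely for all large $n$,
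$$
\sum_{e\in J}c\circ T^e\le(\varepsilon n)^d\qquad\text{whenever }J\subset[n]^d,\ |J|\le d\delta n^d.\tag{3}
$$

By Lemma 6, for large $n$ the array $\Box_mf$ has a subarray $A'$ of order at least $(1-\delta)m$ with
$$\log Z(A')\ge m\big(\log s-2H(\varepsilon)\big).$$
Let $A''$ be the complementary subarray in $\Box_nf$, with index sets $W_k$ and order $r$. Each $W_k$ consists of $[n]\setminus[m]$ and at most $\delta n$ further indices. So $\varepsilon n\le r\le2\varepsilon n$ for large $n$. By (E3), the type counts satisfy
$$\|v/r-p\|_\infty\le\delta/\varepsilon+o(1)<\kappa.$$

By (E1), the sum of $c\circ T^e$ over the corner $([n]\setminus[m])^d$ is $(\varepsilon n)^d(\mathbb Ec+o(1))$. There are at most $d\delta n^d$ other cells in $A''$, and (3) applies to them. Lemma 7 therefore gives, for large $n$,
$$\log Z(A'')\ge-C_1r,\qquad C_1=C_0(\mathbb Ec+3).$$
The constant $C_1$ does not depend on $\varepsilon$ or $\delta$.

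Since $\operatorname{per}\Box_nf\ge\operatorname{per}A'\cdot\operatorname{per}A''$, we have $Z(\Box_nf)\ge\binom nr^{1-d}Z(A')Z(A'')$. Consequently, almost surely,
$$
\liminf_n\log\operatorname{pm}(\Box_nf)\ge(1-\varepsilon)\big(\log s-2H(\varepsilon)\big)-(d-1)H(2\varepsilon)-2C_1\varepsilon.
$$
Let $\varepsilon\to0$ along a sequence. ∎

**Proof of Theorem A(1).** Almost sure convergence follows from Theorem B(3), and positivity of the limit from Lemma 1. If $\operatorname{sm}(f)<\infty$, choose $U\in\mathcal U$ with $fe^U\in L^1$. Jensen's inequality, (1), and the term $t=n$ of (2) with $x=1$ give
$$-\overline{\Box_n\log^-f}\le\log\operatorname{pm}(\Box_nf)\le e^{d-1}\,\overline{\Box_n(fe^U)}-\overline{\Box_nU}.$$
Both bounds converge in $L^1$. So the middle term is uniformly integrable, and it converges in $L^1$ as well. ∎

**Proof of Theorem B(2).** If $\operatorname{sm}(f)=0$, use part (1). Otherwise, replacing $f$ by $fe^U$ does not change the scaling mean. By (1) and (E2), it does not change the limits in question either. So we may assume $f\in L^1$.

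Theorem A(1) applies to each $f+\eta$. Apply Lemma 6 with $\delta=1/j$ for all $j\geq3$, and let $j=j(n,\omega)$ tend to infinity sufficiently slowly. This produces subarrays of order $n-o(n)$ with $\liminf\operatorname{pm}(A_n)\ge\operatorname{sm}(f)$. Part (1) gives the matching upper bound. ∎

## 7. Necessity: proof of Theorem A(2)

It suffices to treat $d=2$, since adding constant processes changes neither $\operatorname{pm}$ nor $\operatorname{sm}$.

**The kernel.** Choose $a\in(0,1]$ with $\theta=\rho([a,\infty))>0$. The hypothesis on $\rho$ forces $\theta<1$. Choose $q\in(0,1)$ with $(1-q)/(1+q)=\theta$, and put $\pi_\ell=(1-q)q^\ell$ for $\ell\ge0$. Then $\sum\pi_\ell^2=\theta$.

Let $\xi,\zeta,\beta,\gamma$ be independent random variables with the following distributions:

- $\xi$ and $\zeta$ have distribution $\pi$;
- $\beta$ has distribution $\rho$ conditioned on $[0,a)$;
- $\gamma$ has distribution $\rho$ conditioned on $[a,\infty)$.

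Let $\mu,\nu$ be the distributions of $x=(\xi,\beta)$ and $y=(\zeta,\gamma)$. Define
$$F(x,y)=\begin{cases}\gamma,&\xi=\zeta,\\ \beta,&\xi\ne\zeta.\end{cases}$$
Then $F$ has distribution $\rho$, and $\mathbb E\log^-\beta=\infty$.

The function $w=\mathbf 1_{\{\xi=\zeta\}}/\pi_\xi$ is the density of a coupling of $\mu$ and $\nu$, and $F\ge a\pi_\xi w$. Every $U=u_1(x)+u_2(y)$ in $\mathcal U$ has mean zero under this coupling. Jensen's inequality gives
$$\operatorname{sm}(F)\ge a\exp\Big(\sum_\ell\pi_\ell\log\pi_\ell\Big)>0.$$

**The rows.** Let $X_i=(\xi_i,\beta_i)$ be i.i.d. with distribution $\mu$. For each $k$, the strong law gives
$$\frac1n\sum_{i<n,\ \xi_i>k}\log^-\beta_i\longrightarrow\infty\quad\text{almost surely}.$$
Choose integers $1\le n_1<n_2<\cdots$ such that, with probability at least $1-2^{-k}$, this average is at least $k$ for all $n\ge n_k$. Put $k(n)=k$ for $n_k\le n<n_{k+1}$. By the Borel–Cantelli lemma, almost surely, for all large $n$,
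$$\prod_{i<n,\ \xi_i>k(n)}\beta_i\le e^{-nk(n)}.\tag{4}$$

**The columns.** For $y=(\zeta,\gamma)$ put $L(y)=\lceil\max(1,\zeta,\gamma)\rceil$ and $\epsilon(y)=1/n_{L(y)}$. Consider the Markov chain that, from $y$, jumps with probability $\epsilon(y)$ to a fresh sample from
$$\tilde\nu=\frac{\epsilon\,\nu}{\int\epsilon\,d\nu},$$
and otherwise stays at $y$. The measure $\nu$ is stationary. Any bounded function $h$ fixed by the transition operator equals $\int h\,d\tilde\nu$ almost everywhere, so the stationary chain $(Y_j)$ is ergodic. Take it independent of $(X_i)$.

The probability of jumping at a given time $j\ge1$ and landing in $dy$ is $\epsilon(y)\nu(dy)$. So the expected number of jump times $j$ with $j\le n_{L(Y_j)}$ is $\int n_{L(y)}\epsilon(y)\,d\nu=1$. Hence all but finitely many jump times satisfy $L(Y_j)\le k(j)$. Since $k(n)\uparrow\infty$, almost surely
$$\max_{j<n}L(Y_j)\le k(n)\quad\text{for all large }n.$$

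For such $n$, every entry of $(F(X_i,Y_j))_{i,j<n}$ is at most $k(n)$. Moreover, each row $i$ with $\xi_i>k(n)$ is constant and equal to $\beta_i$. By (4), every diagonal has weight at most $\big(k(n)e^{-k(n)}\big)^n$. Thus $\operatorname{pm}(\Box_nf)\to0$ almost surely. ∎

## 8. Continuous kernels: proof of Corollary C

The implication (1)⇒(2) is immediate.

**(2)⇒(3).** Suppose that $F=0$ on $K\times L$, where $K,L$ are nonempty closed sets with $\mu(K)+\nu(L)\ge1$. No section of $F$ vanishes, so both sets are proper. By full support, both have measure less than $1$, and hence both have positive measure.

The random walk with steps $\mathbf 1_K(X_i)+\mathbf 1_L(Y_i)-1$ is therefore nondegenerate and has nonnegative drift. Almost surely it is positive infinitely often. At those times the matrix has a zero submatrix whose side lengths sum to more than $n$, so its permanent is zero. Thus (2) forces $\operatorname{sm}(F)=0$.

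**(3)⇒(1).** If $\operatorname{sm}(F)=0$, use Theorem B(1). Otherwise $F$ is fully indecomposable, and by Theorem B(3) it suffices to show that it is admissible.

Take finite Borel partitions of $\mathcal X$ and $\mathcal Y$ of mesh at most $1/j$, discarding null parts. Let $\mathcal H$ consist of the boxes on which $\inf F>0$, so that (A1) holds. We claim that for some $j$,
$$p(I)+p(J)<1\tag{5}$$
for all nonempty $I\subset\mathcal P_1$ and $J\subset\mathcal P_2$ with no edge of $\mathcal H$ between them.

If not, choose a violating pair for every $j$, and let $K_j,L_j$ be the closures of the two unions. Uniform continuity gives $\sup_{K_j\times L_j}F\to0$. Along a subsequence, these sets have nonempty Hausdorff limits $K,L$. Then $F=0$ on $K\times L$. Also $\mu(K)+\nu(L)\ge1$, because measure is upper semicontinuous under Hausdorff convergence of compact sets. This contradicts full indecomposability.

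By (5), $\mathcal H$ has no isolated vertex. If it had a proper component $(I,J)$, then one of the pairs $(I,J^c)$ and $(I^c,J)$ would violate (5). So $\mathcal H$ is connected, which is (A3).

For small $t>0$, the vector $p'=p-t\sum_{\tau\in\mathcal H}\chi_\tau$ is positive and has mass $1-t|\mathcal H|$ on each side. It also satisfies $p'(I)+p'(J)<1-t|\mathcal H|$ for all pairs in (5). By the max-flow min-cut theorem, $p'$ is a nonnegative combination of the $\chi_\tau$ with $\tau\in\mathcal H$. This gives (A2). ∎

## 9. Fluctuations: proof of Theorem D

Let $\mu_k$ be the distribution of $X^k_0$. Apply Lemma 2 to $F$ on the product of these marginals. The functions $u_k$ are bounded. The function $G=Fe^U/\operatorname{sm}(F)$ is bounded away from zero and infinity, and its integral over any $d-1$ of the variables is $1$ almost everywhere.

Let $G_n$ be the array obtained by sampling $G$. By (1),
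$$
\log Z(\Box_nf)-n\log\operatorname{sm}(F)=-\sum_{k=1}^d\sum_{i<n}u_k(X^k_i)+\log Z(G_n),\tag{6}
$$
and Lemma 3 gives
$$|\log Z(G_n)|\le C\big(\log n+n|\bar G_n-1|+nV(G_n)\big).\tag{7}$$
We show that the right side of (7) has expectation $o(\sqrt n)$.

Let $\alpha(j)$ be the largest of the $d$ mixing coefficients at lag $j$, with $\alpha(0)=1$. Functions $h,h'$ of two observations at lag $j$ have covariance at most $4\alpha(j)\|h\|_\infty\|h'\|_\infty$ in absolute value [IL, Theorem 17.2.1]. Put
$$\Delta_k=\frac1n\sum_{i<n}\delta_{X^k_i}-\mu_k.$$
Uniformly over measurable $h$ with $|h|\le1$, and for $k\ne l$, we have
$$
\mathbb E\Big(\int h\,d\Delta_k\Big)^2\le\frac Cn,\qquad
\mathbb E\Big(\iint h\,d\Delta_k\,d\Delta_l\Big)^2\le\frac C{n^2}\sum_{j<n}(j+1)\alpha(j)=o(1/n).\tag{8}
$$

The first bound follows directly from the covariance inequality. For the second, center $h$ in each variable to obtain $\tilde h$. The double integral equals $n^{-2}\sum_{i,j}\tilde h(X_i^k,X_j^l)$. Conditioning on one process or on the other gives
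$$\big|\mathbb E[\tilde h(X^k_i,X^l_j)\tilde h(X^k_{i'},X^l_{j'})]\big|\le C\alpha\big(\max(|i-i'|,|j-j'|)\big).$$
Summing gives the stated inequality, and the final estimate in (8) is Kronecker's lemma.

Now expand
$$\bar G_n=\int G\,d\bigotimes_k(\mu_k+\Delta_k).$$
The term with no factor $\Delta_k$ equals $1$, and the terms with exactly one such factor vanish almost surely. In each remaining term, single out two factors $\Delta_k,\Delta_l$ and condition on the other processes. The other factors have total variation at most $2$, so (8) applies. Hence $\mathbb E(\bar G_n-1)^2=o(1/n)$.

Similarly, condition on $X^k$ and expand the slice mean $r_{k,i}$ in the other $d-1$ variables. The leading term is $1$, and every other term contains a factor $\Delta_l$. The first bound in (8) gives $\mathbb E(r_{k,i}-1)^2\le C/n$. So $\mathbb EV(G_n)=O(1/n)$.

By (7), $\mathbb E|\log Z(G_n)|=o(\sqrt n)$. Ibragimov's theorem [IL, Theorem 18.5.4] states that the partial sums of a bounded, centered, stationary sequence with summable strong mixing coefficients, divided by $\sqrt n$, converge to a centered normal law whose variance is the sum of the autocovariances. If that sum is zero, they converge to zero in $L^2$. Applying this to the $d$ independent sums in (6) completes the proof. ∎

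## References

[A] T. Antunović, *Permanents of heavy-tailed random matrices with positive elements*, arXiv:1111.3454.

[BN] J. Balogh and H. Nguyen, *A general law of large permanent*, arXiv:1701.00354.

[BS] A. Barvinok and A. Samorodnitsky, *Computing the partition function for perfect matchings in a hypergraph*, Combin. Probab. Comput. 20 (2011); arXiv:1009.2397.

[BIP] J. Bochi, G. Iommi and M. Ponce, *The scaling mean and a law of large permanents*, Adv. Math. 292 (2016), 374–409.

[DLP] D. Duan, H. Lyu and W. Powell, *Poisson contingency tables, Gibbs permutations, and entropic optimal transport*, arXiv:2610.14616.

[HLP] Z. Harchaoui, L. Liu and S. Pal, *Asymptotics of discrete Schrödinger bridges via chaos decomposition*, Bernoulli 30 (2024), 1945–1970.

[IL] I. A. Ibragimov and Yu. V. Linnik, *Independent and Stationary Sequences of Random Variables*, Wolters-Noordhoff, 1971.

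[Ko] J. Komlós, *A generalization of a problem of Steinhaus*, Acta Math. Acad. Sci. Hungar. 18 (1967), 217–229.

[Kr] U. Krengel, *Ergodic Theorems*, de Gruyter, 1985.

[M] S. Mukherjee, *Estimation in exponential families on permutations*, Ann. Statist. 44 (2016), 853–875.

[N] M. Nutz, *Introduction to Entropic Optimal Transport*, lecture notes, Columbia University, 2021.
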